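# PERIODIC FRAMES AND MATCHING RULES

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short, self-contained proof of the theorem of Radin and Sadun that a planar substitution tiling system with a periodic frame contains a periodic tiling if it is topologically conjugate to a system of finite type. The proof follows single tiles rather than patches, and applies to any continuous map which commutes with translations.

## 0. Introduction

Many substitution tilings of the plane can be enforced by matching rules, provided one may discard a set of tilings of measure zero [Moz, GoS]. Radin and Sadun showed that this proviso is necessary. Their obstruction is a "periodic frame", a parallelogram in a tiling whose opposite sides have the same surroundings. Theorem 6 of [RaS] states that a substitution system with such a frame, if topologically conjugate to a system of finite type, contains a periodic tiling. Our purpose is to simplify the proof.

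The difficulty is that a conjugacy of tiling systems need not be a sliding block code [Pet, RaS]. The proof in [RaS] therefore begins by describing what a conjugacy does to patches. From a result of [RaW] it deduces that a conjugacy is a sliding block code up to small rigid motions, first on balls and then on connected regions (Theorem 5 and Corollary 4 there). Related descriptions appear in [HRS, CoD, KeS]. The theorem can also be deduced from the later and stronger result that finite type is itself a conjugacy invariant [HRS, Theorem 3].

We use none of these results. We keep the plan of [RaS], which is to enlarge the frame, carry it to the other system and repeat it periodically, and also their idea of passing a small motion along a connected set. But we apply the map to one tile at a time, with one fixed tolerance. Two elementary facts then suffice to carry the frame across: two tiles can be neighbors in only finitely many ways, and a convex quadrilateral with equal opposite sides is a parallelogram. We never use that the map is invertible, that it commutes with rotations, or that its domain is locally finite.

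One point in the statement needs care. Besides ordinary substitutions, which inflate and subdivide tiles, [RaS] admits abstract automorphisms which rescale translations. The proof there uses the substitution only to produce arbitrarily thick frames, and we cover every system which has them. An abstract automorphism, however, need not thicken a thin frame, and in that generality the theorem as literally stated has a counterexample. We prove that it holds once the frame is thicker than a constant depending on the substitution.

In section 1 we fix notation. In section 2 we show that a continuous map costs a frame only a bounded amount of thickness. In section 3 we deduce the theorem and give the examples.

## 1. Notation for tilings and frames

A "motion" is an orientation preserving isometry of the plane. The tiles of a tiling are images under motions of finitely many polygons, which may carry labels. We write $B_r(p)$ for the open disc of radius $r$ about $p$, $B_r=B_r(0)$, and $S^r$ for the open $r$-neighborhood of a set $S$.

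Let $x[S]$ be the set of tiles of the tiling $x$ which meet $S$. Tilings $x$ and $x'$ "agree on $S$" if $x[S]=x'[S]$. For open $S$ this already follows from $x[S]\subset x'$, since the tiles of $x[S]$ cover $S$.

Two tilings are "$\delta$-close" if every tile of either one which meets $B_{1/\delta}$ is carried onto a tile of the other by a motion displacing the points of $B_{1/\delta}$ by less than $\delta$. The motion may depend on the tile. This gives the usual compact metrizable topology of local Hausdorff convergence, described tile by tile much as in [FrS].

A "tiling system" $Y$ is a closed, translation invariant set of tilings. It is "locally finite" if its tilings contain, up to motions, only finitely many patches of diameter less than any given bound. It is "of finite type" if there is an $R$ such that $Y$ contains every tiling which agrees, on each disc of radius $R$, with some tiling of $Y$. A "topological conjugacy" is a homeomorphism of tiling systems which commutes with translations. In [RaS] the acting group is either the translation group or the group of all motions; these definitions cover both cases. A tiling is "periodic" if it is fixed by two linearly independent translations.

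Given linearly independent vectors $s$ and $t$, let
$$F=\{as+bt:\ 0\le a,b\le 1\},\qquad I=[0,s],\qquad J=[0,t].$$
The "width" of $F$ is the smaller of its two heights, which is also the least width of a strip containing it. For $r>0$ we say that $x$ has an "$r$-frame" on $F$ if $F$ has width at least $r$ and

$$x \text{ agrees with } x-t \text{ on } I^r,\qquad x \text{ agrees with } x-s \text{ on } J^r. \tag{1}$$

A "periodic frame" in the sense of [RaS] requires these agreements on the unit neighborhoods of certain strips containing $I$ and $J$. It is therefore an $r$-frame, with $r$ the smaller of $1$ and the width of $F$.

A "substitution" on a tiling system $X$, with factor $\lambda>1$, assigns to each tile $T$ a patch $\psi(T)$ which tiles $\lambda T$, with $\psi(T+v)=\psi(T)+\lambda v$. Applied to all the tiles of a tiling, it is required to map $X$ into $X$. A "generalized substitution" is any continuous map $\psi:X\to X$ with $\psi(x+v)=\psi(x)+\lambda v$. This includes the automorphisms allowed in [RaS].

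## 2. Continuous images of frames

Local finiteness enters only through the following observation about pairs of tiles.

**Lemma.** *For a locally finite tiling system $Y$ there is an $\epsilon\in(0,1/20)$ with the following property. Let $T$ and $U$ be intersecting tiles of some $y\in Y$, possibly equal, and let $g$ and $h$ be motions with $gT\in y$ and $hU\in y$. If $|gq-hq|<4\epsilon$ for all $q\in U$, then $g=h$.*

Proof. The motion $k=g^{-1}h$ displaces the points of $U$ by less than $4\epsilon<1$. So $(T,kU)$ is congruent to a pair of tiles of $y$ at distance less than $1$, namely $(gT,hU)$. There are finitely many such pairs in $Y$ up to motions, and a polygon has finitely many symmetries. Hence, for given $(T,U)$, the motion $k$ lies in a finite set which does not depend on $\epsilon$.

Choose $\epsilon$ so small that each member of this set, other than the identity, displaces some point of $U$ by more than $4\epsilon$. One choice serves for all $(T,U)$, since these too are finite in number up to motions. ∎

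**Theorem 1.** *Let $\phi:X\to Y$ be a continuous map of tiling systems which commutes with translations, with $Y$ locally finite. There is a constant $c$ such that, for all $r>0$, if $x\in X$ has an $(r+c)$-frame then $\phi(x)$ has an $r$-frame.*

Proof. Take $\epsilon$ from the Lemma, and let $D$ exceed the diameters of the tiles of $Y$. By uniform continuity there is a $c_0>0$ with this property: if $x,x'\in X$ agree on $B_{c_0}$, then each tile of $\phi(x)$ containing $0$ is carried onto a tile of $\phi(x')$ by a motion displacing the points of $B_{2D}$ by less than $\epsilon$. Put $c=c_0+1$, let $x$ have an $(r+c)$-frame on $F$, and let $y=\phi(x)$.

Let $T\in y[I^{r+1}]$ and pick $p\in T\cap I^{r+1}$. By (1), the tilings $x-p$ and $x-t-p$ agree on $B_{c_0}$. Hence there is a motion $g_T$ with $g_TT\in y$ which is within $\epsilon$ of translation by $t$ on $B_{2D}(p)$. This disc contains $T$ and every tile touching $T$, so the Lemma gives $g_T=g_U$ whenever $T,U\in y[I^{r+1}]$ intersect. Since $I^{r+1}$ is connected, all the $g_T$ are one motion $g$.

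Thus $g$ carries the tiles of $y[I^{r+1}]$ to tiles of $y$, and on these tiles it is within $\epsilon$ of translation by $t$. In the same way we get a motion $h$, with $J$ and $s$ in place of $I$ and $t$.

Now let $T$ be a tile of $y$ containing $0$. Then $hT$ meets $I^{r+1}$ and $gT$ meets $J^{r+1}$. So $ghT$ and $hgT$ are tiles of $y$, and on $T$ both $gh$ and $hg$ are within $2\epsilon$ of translation by $s+t$. The Lemma, with $U=T$, gives $gh=hg$.

Consider the quadrilateral $Q$ with successive vertices
$$0,\qquad h(0),\qquad gh(0)=hg(0),\qquad g(0).$$
These lie within $2\epsilon<1/10$ of the corners of $F$, which has width greater than $1$. In the coordinates $(a,b)$ they therefore differ from the corners of the unit square by less than $1/10$ in each coordinate, so $Q$ is convex. The motion $g$ carries the side $[0,h(0)]$ onto the opposite side, and $h$ does the same for $[0,g(0)]$. Opposite sides thus have equal length, and $Q$ is a parallelogram.

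It follows that each of $g$ and $h$ carries a segment to a segment with the same direction and sense, so both are translations. With $t'=g(0)$ and $s'=h(0)$, we have shown that $y$ agrees with $y-t'$ on $I^{r+1}$ and with $y-s'$ on $J^{r+1}$. These sets contain $[0,s']^r$ and $[0,t']^r$ respectively, and $Q$ has width at least $r+c-4\epsilon>r$. So $y$ has an $r$-frame on $Q$. ∎

## 3. Frames in tiling systems of finite type

**Theorem 2.** *For a tiling system $Y$ of finite type there is an $R$ such that, if some $y\in Y$ has an $R$-frame, then $Y$ contains a periodic tiling.*

Proof. Take $R$ as in the definition of finite type, and larger than the diameters of the tiles. Let $y$ have an $R$-frame on $F$. For $u\in\mathbb Zs+\mathbb Zt$, call $F+u$ a "cell", and attach to it the tiling $y+u$.

If two cells contain a point $q$, their tilings agree on $B_R(q)$. For cells with a common side this is (1). For cells with only a common corner, pass through a third cell at that corner.

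Fix a point $p$. The cells meeting the connected set $B_R(p)$ cover it, so any two of them are joined by a chain in which consecutive cells share a point $q\in B_R(p)$. Since $p\in B_R(q)$, the tilings attached to all these cells have the same tiles at $p$. Now let
$$z=\bigcup_u\,(y+u)[F+u].$$
A tile of $z$ containing $p$ comes from a cell meeting $B_R(p)$, as its diameter is less than $R$. Conversely, a cell containing $p$ contributes all of its tiles at $p$. So $z[p]=(y+u)[p]$ whenever $F+u$ meets $B_R(p)$.

In other words, $z$ coincides with $y+u$ on $(F+u)^R$ for every $u$. Hence $z$ is a tiling, it belongs to $Y$, and it has the periods $s$ and $t$. ∎

**Corollary 1.** *Suppose that for every $r$ some tiling in $X$ has an $r$-frame. Let $\phi$ be a continuous map, commuting with translations, from $X$ into a locally finite system $Y$ of finite type. Then $Y$ contains a periodic tiling. If $\phi$ is a topological conjugacy, so does $X$.*

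Proof. Apply Theorem 1 to a tiling with an $(R+c)$-frame, and then Theorem 2. A conjugacy preserves periods. ∎

**Theorem 3** (Radin–Sadun). *Let $X$ be a planar tiling system with a substitution, and suppose some $x\in X$ has a periodic frame, or merely an $r$-frame for some $r>0$. If $X$ is topologically conjugate to a locally finite system of finite type, then $X$ contains a periodic tiling.*

Proof. If two tilings agree on a set $S$, their images under $\psi$ agree on $\lambda S$. So $\psi^n(x)$ has a $\lambda^nr$-frame on $\lambda^nF$, and Corollary 1 applies. ∎

Generalized substitutions need no new argument, since Theorem 1 applies to the substitution itself.

**Theorem 4.** *Let $X$ be a locally finite tiling system with a generalized substitution $\psi$. There is an $r_0$, depending only on $X$ and $\psi$, such that a tiling in $X$ with an $r$-frame for one $r>r_0$ yields tilings in $X$ with $r$-frames for all $r$. In that case the conclusions of Corollary 1 and Theorem 3 hold.*

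Proof. The map $x\mapsto\lambda^{-1}\psi(x)$, from $X$ to the rescaled system $\lambda^{-1}X$, is continuous and commutes with translations. Let $c$ be its constant from Theorem 1, and put $r_0=\lambda c/(\lambda-1)$. If $x$ has an $r$-frame with $r>r_0$, then $\psi(x)$ has an $r'$-frame with
$$r'=\lambda(r-c)=r_0+\lambda(r-r_0).$$
Now iterate. ∎

Remark: The threshold $r_0$ cannot be dropped. The Penrose kite and dart system has an invertible generalized substitution, is topologically conjugate to a system of finite type, and contains no periodic tiling [GrS, Chapter 10; RaS, section 4]. Magnify it, and cut the kite and the dart into small polygons. Among the pieces of each, include a $10\times10$ block of unit squares, and one asymmetric piece whose shape is used nowhere else.

The asymmetric pieces allow the cutting to be undone. So cutting is a topological conjugacy, commuting with all motions, onto a locally finite system $X$. Transporting the substitution makes $X$ a substitution system in the extended sense of [RaS]. It is conjugate to a system of finite type and has no periodic tiling, yet a unit square in the middle of a block is a periodic frame. As the blocks can be of any size, no universal value of $r_0$ will do.

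**Corollary 2.** *The product $X$ of a Fibonacci tiling system with itself, for any choice of the two tile lengths, is not topologically conjugate to a locally finite system of finite type.*

Proof. The language of the substitution $a\mapsto b$, $b\mapsto ab$ contains $bb$. It therefore contains $ww$, where $w$ is the $n$th image of $b$. So some tiling in $X$ has a $2\times2$ block of identically tiled squares, whose side $\ell$ is as large as we like. Put the origin at the center of the lower left square. The centers of the four squares are then the corners of an $\ell/2$-frame. The letters have irrational frequencies, so $X$ contains no periodic tiling, and Corollary 1 applies. ∎

When both lengths are $1$, the system $X$ is the suspension of the product Fibonacci subshift. Suspension preserves both topological conjugacy and finite type, so that subshift is not topologically conjugate to a subshift of finite type either. As noted in [RaS], it is measurably conjugate to one by the theorem of [Moz].

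## 4. Conclusion

The obstruction of Radin and Sadun does not depend on the structure of conjugacies. Frames survive any continuous map into a locally finite system which commutes with translations, and the substitution serves only to thicken them. In particular, a system with arbitrarily thick frames has no factor which is locally finite, of finite type and free of periodic tilings. Our elimination of rotations by means of a quadrilateral is special to the plane, and we have not tried to extend it to higher dimensions.
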